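\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs,dsfont}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathds{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Ch}{\textup{CC}}
\newcommand{\Eu}{\textup{Eu}}
\newcommand{\Der}{\textup{Der}}
\newcommand{\PH}{\textup{PH}}
\newcommand{\Sch}{\textup{Sch}}
\newcommand{\GSV}{\textup{GSV}}
\newcommand{\Ind}{\textup{Ind}}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Microlocal indices by counting zeros]{Microlocal indices of vector fields by counting zeros}
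\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Zhang expressed the Schwartz, GSV and logarithmic indices of a vector field tangent to a hypersurface as intersection numbers with characteristic cycles. We give a short self-contained proof of their theorem. It uses neither D-modules, nor log transversality, nor G\'omez-Mont's theorem on the homological index.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a neighbourhood of $0$ in $\CC^n$, let $D=V(f)\subset W$ be a reduced hypersurface through $0$, and let $\nu$ be a continuous vector field on $W$ that is tangent to the smooth part of $D$ and has an isolated zero at $0$. Besides its Poincar\'e-Hopf index, such a field has, under suitable hypotheses, a Schwartz index, a GSV index and, if it is holomorphic, a logarithmic index. These are the local terms in the Baum-Bott type formulas for foliations with an invariant hypersurface.

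Liao and Zhang \cite{LZ} found a common description of the three indices and deduced several global formulas from it. Fix any Hermitian metric $\langle\cdot,\cdot\rangle$ on $W$ and let $\sigma_\nu=\langle\cdot,\nu\rangle$, a continuous section of $T^*W$. For a constructible function $\gamma$ with characteristic cycle $\Ch(\gamma)$ we write
\[
I_x(\nu,\gamma)=\sharp_x\left([\Ch(\gamma)]\cdot[\sigma_\nu(W)]\right)
\]
for the local intersection number over a point $x$. Put $U=W\setminus D$. Let $\Psi=\Psi_f(\ind_W)$ be the function that is zero on $U$ and assigns to $x\in D$ the Euler characteristic of the Milnor fiber of $f$ at $x$.

\begin{theo}[{\cite[Theorem 1.1]{LZ}}]\label{t1}
The following formulas hold, where $\nu$ is holomorphic whenever $\Ind_{\log}$ appears.
\begin{enumerate}
\item If $D$ has an isolated singularity at $0$, with Tjurina number $\tau$ and Milnor number $\mu$, then
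\begin{align*}
\Sch(\nu,D,0)&=I_0(\nu,\ind_D),\\
\Ind_{\log}(\nu,D,0)&=I_0(\nu,\ind_U)+(-1)^{n-1}(\tau-\mu).
\end{align*}
\item If $\nu$ satisfies the stratification condition $(\ast\ast)$ of \S\ref{sec; fields}, then
\[
\GSV(\nu,D,0)=I_0(\nu,\Psi).
\]
\item If $D$ is a strongly Euler homogeneous free divisor near $0$, then
\[
\Ind_{\log}(\nu,D,0)=I_0(\nu,\ind_U).
\]
\end{enumerate}
\end{theo}

In \cite{LZ} the divisor in (3) is also assumed holonomic, which we shall not need. The proof given there passes through Euler obstructions of vector fields on Nash blowups, and it rests on three substantial results:
\begin{enumerate}
\item[(a)] the specialization formula for the characteristic cycle of nearby cycles;
\item[(b)] the log transversality theorem and the logarithmic pullback formula of \cite{LZsharp}, which build on a theorem that Ginzburg proved with D-modules \cite{Gi};
\item[(c)] G\'omez-Mont's theorem that the homological index equals the GSV index \cite{Go}, combined with Aleksandrov's comparison of the homological and logarithmic indices \cite{Al}.
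\end{enumerate}

We assume none of these. Our starting point is that a section of a rank $d$ bundle and a section of the dual bundle have the same number of zeros, up to the sign $(-1)^d$, if they pair positively on the boundary (Lemma~\ref{lemm; dual}). Applied to the tangent bundle of $D\setminus\{0\}$, to that of the Milnor fiber, and to $TW(-\log D)$, this gives the Schwartz formula, the GSV formula and part (3), each in a few lines. In the last case one just counts the zeros of
\[
\sigma_\nu-t\,\frac{df}{f},
\]
and strong Euler homogeneity keeps them off $D$. The link with characteristic cycles is a pair of limit formulas, which we prove together in \S\ref{sec; limits}. The remaining formula is reduced to the case of a Hamiltonian vector field. There $\tau$ appears as the dimension of the cokernel of a single map, $\alpha\mapsto\alpha\wedge df$, and no homology group at the singular point has to be computed.

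\begin{rema}
Several ideas below are borrowed. The limit formulas are special cases of \cite[Theorems 3.2 and 5.5]{Gi}; for nearby cycles see also Sabbah \cite{Sab}. The normalization argument in Lemma~\ref{lemm; X} is classical, cf.\ \cite{Ka,HMS}, and the curve selection argument in Proposition~\ref{prop; limits} is Milnor's \cite[\S 3]{Mi}. For the Schwartz and GSV indices we follow the outline of \cite{LZ}, without the Nash blowup. That strong Euler homogeneity suffices for numerical statements about free divisors was seen in \cite{LZsharp}, under the name of weak log transversality. The reduction to one test field of Hamiltonian type is G\'omez-Mont's \cite{Go}, and the idea of moving a test field to the Milnor fiber is taken from von Bothmer, Ebeling and G\'omez-Mont \cite{BEG}. What we contribute is the direct count in Proposition~\ref{prop; free}, the use of the complex $K_\bullet$ in Proposition~\ref{prop; iso} in place of free resolutions and spectral sequences, and the arrangement of the whole into an elementary proof.
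\end{rema}

\section{Preliminary}

We take $W$ to be a ball and shrink it when necessary. In particular $df\neq0$ on $U$, so that $D_t=f^{-1}(t)$ is smooth for $t\neq0$, and $\nu$ vanishes only at $0$. We write $\Omega^q=\Omega^q_W$.

\subsection{Logarithmic Forms and Free Divisors}\label{sec; log}
A holomorphic vector field $v$ is \emph{logarithmic} if $v(f)/f$ is holomorphic, or equivalently if $v$ is tangent to the smooth part of $D$. These fields form the sheaf $\Der_W(-\log D)$. Saito's sheaves of logarithmic forms \cite{Sai} are
\[
\Omega^q(\log D)=\{\alpha/f \mid \alpha\in\Omega^q,\ \alpha\wedge df\in f\Omega^{q+1}\}.
\]
They are coherent, and contraction $i_v$ with a logarithmic field makes them a complex. It is exact where $v\neq0$, since multiplication by a holomorphic $1$-form $\eta$ with $\eta(v)=1$ is a contracting homotopy.

The divisor $D$ is \emph{free} if $\Der_W(-\log D)$ is the sheaf of sections of a vector bundle $TW(-\log D)$. In that case $\Omega^q(\log D)$ is the $q$-th exterior power of the dual bundle \cite[\S 1]{Sai}. The divisor is \emph{strongly Euler homogeneous} if at every $x\in D$ there are a local equation $g$ of $D$ and a holomorphic vector field $\zeta$ with $\zeta(x)=0$ and $\zeta(g)=g$. Writing $f=ag$ with $a$ a unit, we have $\zeta(f)/f=1+\zeta(a)/a$, so
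\begin{equation}\label{eq; SEH}
\zeta(x)=0,\qquad \frac{\zeta(f)}{f}(x)=1.
\end{equation}

\subsection{Characteristic Cycles}\label{sec; CC}
Let $\Eu_Z$ and $T^*_ZW$ be the Euler obstruction and the conormal space of an irreducible subvariety $Z$. The rule $\Ch(\Eu_Z)=(-1)^{\dim Z}T^*_ZW$ defines an isomorphism from constructible functions onto conic Lagrangian cycles, compatible with restriction to open sets. If $Z$ is smooth, then $\Eu_Z=\ind_Z$.

Let $\Lambda$ be an $n$-dimensional analytic cycle in $T^*W$, let $B\subset W$ be a closed ball or spherical shell, and let $\sigma$ be a continuous section of $T^*W$ over $B$ such that $\sigma(\partial B)$ misses $|\Lambda|$. The class of $\Lambda$ pulls back under $\sigma$ to an element
\[
\sharp_B(\Lambda\cdot\sigma)\in H^{2n}(B,\partial B;\mathbb Z)=\mathbb Z .
\]
As in \cite{LZ}, all orientations are the complex ones. This number is localized on $\sigma^{-1}(|\Lambda|)$ and is additive in $\Lambda$ and in $B$. The contribution of an isolated point $x$ of $\sigma^{-1}(|\Lambda|)$ is denoted by $\sharp_x$. As long as no intersection occurs over $\partial B$, the number is unchanged when $\sigma$ moves continuously, or when $\Lambda$ moves through the slices $\Lambda_t$ of an analytic cycle in $T^*W\times\CC$ (cf.\ \cite[\S 19.2]{Fu}). We call this \emph{conservation of number}.

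Let $\rho_x=\partial|z-x|^2=\sum_i\overline{(z_i-x_i)}\,dz_i$. For every sufficiently small ball $B$ centered at $x$, the set $\rho_x(\partial B)$ misses $|\Ch(\gamma)|$ and
\begin{equation}\label{eq; radial}
\gamma(x)=\sharp_B(\Ch(\gamma)\cdot\rho_x).
\end{equation}
For $\gamma=\Eu_Z$ this is MacPherson's definition of the Euler obstruction \cite{Ma}, read on the conormal space; see \cite[Corollary 5.0.1]{Sch}. We need nothing else about characteristic cycles.

\subsection{Vector Fields}\label{sec; fields}
The hypothesis of Theorem~\ref{t1}(2) is the following.
\begin{itemize}
\item[$(\ast\ast)$] The field $\nu$ is tangent to the strata of a Whitney stratification $\{S_\alpha\}$ of $D$ that satisfies Thom's condition $w_f$.
\end{itemize}
Recall that $w_f$ implies $a_f$: if points $x_k\in U$ tend to $x\in S_\alpha$, then every limit of the hyperplanes $\ker df(x_k)$ contains $T_xS_\alpha$.

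Let $E$ be a complex vector bundle of rank $d$ on a compact oriented $2d$-manifold $Y$ with boundary, and let $w$ be a continuous section with no zero on $\partial Y$. We denote by $e(w)$ its algebraic number of zeros, that is, its relative Euler number. For $E=TY$ this is the total Poincar\'e-Hopf index $\Ind_{\PH}(w,Y)$, which equals $\chi(Y)$ if $w$ points outward.

\begin{lemm}\label{lemm; dual}\leavevmode
\begin{enumerate}
\item If $\omega$ is a continuous section of $E^\vee$ with $\re\omega(w)>0$ on $\partial Y$, then $e(w)=(-1)^de(\omega)$.
\item Let $Z$ be a closed $d$-dimensional complex submanifold of a neighbourhood of $B$, transverse to $\partial B$. If $w$ is a tangent field on $Z\cap B$ and $\sigma$ is a section of $T^*W$ over $B$ with $\re\sigma(w)>0$ on $Z\cap\partial B$, then
\[
\Ind_{\PH}(w,Z\cap B)=(-1)^d\,\sharp_B(T^*_ZW\cdot\sigma).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
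Choose a Hermitian metric on $E$. The segment from $\omega$ to $\langle\cdot,w\rangle$ has no zero on $\partial Y$, as we see by evaluating on $w$. The conjugate linear isomorphism $E\to E^\vee$ multiplies the orientation of the fibers by $(-1)^d$. This proves (1). Since $T^*_ZW$ is the kernel of $T^*W|_Z\to T^*Z$, we have $\sharp_B(T^*_ZW\cdot\sigma)=e(\sigma|_{TZ})$, and (2) follows.
\end{proof}

In particular $I_0(\nu,\ind_W)=\Ind_{\PH}(\nu,0)$ and $I_0(\nu,\ind_{\{0\}})=1$.

\subsection{Euler Characteristics of Complexes}
For a bounded complex with finite dimensional homology we put $\chi=\sum_q(-1)^q\dim H_q$. Let $w=(a_1,\dots,a_d)$ be a holomorphic section of a rank $d$ bundle $E$ on a $d$-dimensional complex manifold, with at most an isolated zero at $x$. Its Koszul complex at $x$ resolves $\sO_x/(a_1,\dots,a_d)$, and the dimension of this algebra is the local degree $e_x(w)$ \cite[Chapter 5]{GH}. Thus
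\begin{equation}\label{eq; Koszul}
\chi\left(\textstyle\bigwedge^\bullet\sO(E^\vee)_x,\,i_w\right)=e_x(w).
\end{equation}
We also need a standard conservation law, cf.\ \cite{GG}.

\begin{lemm}\label{lemm; cons}
Let $g$ be a holomorphic function on a complex manifold, with $g(y)=0$. Let $K_\bullet$ be a bounded complex of coherent sheaves on which multiplication by $g-t$ is injective for all $t\in\CC$, and put $K^t=K_\bullet/(g-t)K_\bullet$. Suppose that $K^0$ is exact on a punctured neighbourhood of $y$. Then for every small neighbourhood $V$ of $y$ and all sufficiently small $t$,
\[
\chi(K^0_y)=\sum_{x\in V}\chi(K^t_x).
\]
\end{lemm}

\begin{proof}
The homology sheaves $H_q$ of $K_\bullet$ fit into exact sequences
\[
0\to H_q/(g-t)H_q\to H_q(K^t)\to\ker(g-t\colon H_{q-1}\to H_{q-1})\to0 .
\]
By Nakayama's lemma, the support of $H_q$ meets $g^{-1}(0)$ near $y$ at most in $y$. So inside $V$ it is finite over a small disc, and $g_*(H_q|_V)$ is coherent on that disc. For a finitely generated module over a discrete valuation ring, the lengths of the cokernel and of the kernel of a uniformizer differ by the rank. Hence $\sum_x\chi(K^t_x)=\sum_q(-1)^q\rank g_*(H_q|_V)$, which does not depend on $t$.
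\end{proof}

\section{Characteristic cycles as limits}\label{sec; limits}

Let $X$ be the closure in $T^*W\times\CC$ of
\[
\left\{(x,\xi,s)\ \middle|\ x\in U,\ \xi=s\,\frac{df}{f}(x)\right\}\cong U\times\CC .
\]
It is an irreducible component of the analytic set $\{f\xi=s\,df\}$. It has dimension $n+1$ and is invariant under the scaling of $(\xi,s)$. Let $p\colon X\to T^*W$ be the projection.

\begin{lemm}\label{lemm; X}
The set $X\cap\{f=0\}$ is a conic Lagrangian subset of $T^*W\times\{0\}$, and $p$ is proper.
\end{lemm}

\begin{proof}
The set is conic and of pure dimension $n$. At a general point of any component of $\{f=0\}$ in the normalization of $X$, the normalization is smooth and $f=y^m$ for a local coordinate $y$ and some $m\geq1$. The canonical form $\theta=\sum\xi_i\,dz_i$ pulls back to $s\,df/f=ms\,dy/y$. Since this pullback is holomorphic, $y$ divides $s$ and the pullback is a holomorphic multiple of $dy$. So both $s$ and $\theta$ restrict to zero on $\{y=0\}$, which proves the first assertion.

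It follows that $\xi=0$ implies $s=0$ everywhere on $X$. By homogeneity and compactness, $|s|\leq C|\xi|$ on $X$ over each compact subset of $W$. Hence $p$ is proper.
\end{proof}

The two functions $f$ and $s$ on $X$ therefore give two analytic families of $n$-dimensional cycles in $T^*W$,
\[
A_t=p_*\dv(f-t),\qquad G_t=p_*\dv(s-t).
\]
By the lemma, $A_0$ and $G_0$ are conic Lagrangian, while for $t\neq0$ both cycles lie over $U$, where
\[
A_t=T^*_{D_t}W,\qquad G_t=\text{the graph of } t\,df/f .
\]

\begin{prop}\label{prop; limits}
We have $\Ch(\Psi)=(-1)^{n-1}A_0$ and $\Ch(\ind_U)=(-1)^nG_0$.
\end{prop}

\begin{proof}
Write $(-1)^{n-1}A_0=\Ch(\beta)$ and $(-1)^nG_0=\Ch(\gamma)$. Over $U$ the cycle $A_0$ is empty and $G_0$ is the zero section, so $\beta=0$ and $\gamma=1$ there. Let $x\in D$ and let $B$ be a small ball centered at $x$. By \eqref{eq; radial} and conservation of number, for small $t\neq0$ we have
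\[
\beta(x)=(-1)^{n-1}\sharp_B(T^*_{D_t}W\cdot\rho_x),\qquad
\gamma(x)=(-1)^n\sharp_B(G_t\cdot\rho_x).
\]
An outward pointing field $w$ on the Milnor fiber $D_t\cap B$ satisfies $\re\rho_x(w)>0$ on the boundary. So Lemma~\ref{lemm; dual}(2) gives $\beta(x)=\chi(D_t\cap B)=\Psi(x)$.

To compute $\gamma(x)$, take $t$ real and negative. Where $\rho_x$ meets $G_t$ we have $d|z-x|^2=t\,d\log|f|^2$. Such points belong to the semianalytic set $S\subset U$ on which the gradients of $|z-x|^2$ and $|f|^2$ point in opposite directions. If $x$ were in $\overline S$, the curve selection lemma would give a real analytic arc starting at $x$ and otherwise contained in $S$. Along this arc both functions start at $0$ and become positive, so both have positive derivative for small positive values of the parameter. This is impossible in $S$. Hence a small $B$ misses $S$, and $\gamma(x)=0$.
\end{proof}

The next statement shows that the intersection numbers we use are defined.

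\begin{coro}\label{coro; isolated}
If $v$ is logarithmic, then $\sigma_v$ meets $|\Ch(\Psi)|$ and $|\Ch(\ind_U)|$ only over zeros of $v$. For $|\Ch(\Psi)|$ the same is true if $v$ is continuous and satisfies $(\ast\ast)$.
\end{coro}

\begin{proof}
Since $\sigma_v(v)=\|v\|^2$, it suffices to see that $\xi(v)=0$ on these sets. In the first case $\xi(v)=s\cdot v(f)/f$ on $X$, and $s=0$ on $|A_0|\cup|G_0|$. In the second case each covector in $|A_0|$ is a limit of multiples of $df$, so condition $a_f$ applies.
\end{proof}

\section{Microlocal formulas for the indices}

In this section $B$ is a sufficiently small closed ball centered at $0$.

\subsection{The Schwartz index on isolated singularities}
Suppose that $D$ has an isolated singularity at $0$. Let $B'\subset B$ be a smaller concentric ball and let $C$ be the closed shell between them. Choose a tangent field $w$ on $D\cap C$ that equals $\nu$ on $\partial B$ and points away from $0$ on $\partial B'$.

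\begin{defi}[{\cite[Chapter 2]{BSS}}]
The Schwartz index is $\Sch(\nu,D,0)=1+\Ind_{\PH}(w,D\cap C)$.
\end{defi}

\begin{prop}\label{prop; Sch}
If $D$ has an isolated singularity at $0$, then $\Sch(\nu,D,0)=I_0(\nu,\ind_D)$.
\end{prop}

\begin{proof}
Away from $0$ we have $\Ch(\ind_D)=(-1)^{n-1}T^*_DW$, and $\sigma_\nu$ misses this cycle there because $\sigma_\nu(\nu)>0$. Deform $\sigma_\nu$, keeping it fixed on $\partial B$, to a section $\sigma$ that equals $\rho_0$ on $B'$. Then
\[
I_0(\nu,\ind_D)=\sharp_{B'}(\Ch(\ind_D)\cdot\rho_0)+(-1)^{n-1}\sharp_C(T^*_DW\cdot\sigma).
\]
The first term is $1$ by \eqref{eq; radial}. The second is $\Ind_{\PH}(w,D\cap C)$ by Lemma~\ref{lemm; dual}(2).
\end{proof}

\subsection{The GSV index on hypersurface singularities}
Let $F_t=D_t\cap B$ be the Milnor fiber, with $t\neq0$ small. Under $(\ast\ast)$, Brasselet, Seade and Suwa lift $\nu|_D$ to a continuous tangent field $\nu_t$ on $F_t$. As in \cite[\S 4.2]{LZ}, the only feature of this construction that we use is that $\nu_t$ is close to $\nu$ along $\partial F_t$. In particular
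\begin{equation}\label{eq; lift}
\re\langle\nu_t,\nu\rangle>0\quad\text{on }\partial F_t .
\end{equation}
The tangent fields satisfying \eqref{eq; lift} form a convex set, so any of them may be used in the following definition.

\begin{defi}[{\cite[Definition 3.5.1]{BSS}}]
The GSV index is $\GSV(\nu,D,0)=\Ind_{\PH}(\nu_t,F_t)$.
\end{defi}

\begin{prop}\label{prop; GSV}
If $\nu$ satisfies $(\ast\ast)$, then $\GSV(\nu,D,0)=I_0(\nu,\Psi)$.
\end{prop}

\begin{proof}
By Corollary~\ref{coro; isolated}, $\sigma_\nu$ meets $|A_0|$ only over $0$. Proposition~\ref{prop; limits}, conservation of number and Lemma~\ref{lemm; dual}(2) give
\begin{equation}\label{eq; GSV}
I_0(\nu,\Psi)=(-1)^{n-1}\sharp_B(T^*_{D_t}W\cdot\sigma_\nu)=\Ind_{\PH}(\nu_t,F_t),
\end{equation}
as required.
\end{proof}

By the same corollary, \eqref{eq; GSV} also holds for a logarithmic field with no zero on $D\setminus\{0\}$ and any $\nu_t$ satisfying \eqref{eq; lift}.

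\subsection{The logarithmic index}
From now on $\nu$ is holomorphic.

\begin{defi}[\cite{Al}]
The logarithmic index is $\Ind_{\log}(\nu,D,0)=\chi(\Omega^\bullet(\log D)_0,i_\nu)$.
\end{defi}

In \cite{LZ} the terms of this complex are described as exterior powers of $\Omega^1(\log D)$. For a divisor that is not free they are to be understood as Saito's modules of \S\ref{sec; log}, to which the results quoted there from \cite{Al} refer.

\begin{prop}\label{prop; iso}
If $D$ has an isolated singularity at $0$, then
\[
\Ind_{\log}(\nu,D,0)=I_0(\nu,\ind_U)+(-1)^{n-1}(\tau-\mu).
\]
\end{prop}

\begin{proof}
Put $\bOm^q=\Omega^q/f\Omega^q(\log D)$. These sheaves are supported on $D$ and agree with $\Omega^q_D$ at its smooth points. For a logarithmic field $v$ whose restriction to $D$ has at most an isolated zero at $x$, set
\[
\delta_x(v)=I_x(v,\Psi)-\chi(\bOm^\bullet_x,i_v).
\]
We claim that $\delta_0(\nu)=(-1)^{n-1}\tau$. Granting this, \eqref{eq; Koszul} gives
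\[
\Ind_{\log}(\nu,D,0)=\chi(\Omega^\bullet_0,i_\nu)-\chi(\bOm^\bullet_0,i_\nu)
=I_0(\nu,\ind_W-\Psi)+(-1)^{n-1}\tau .
\]
Since $\chi(F_t)=1+(-1)^{n-1}\mu$ by \cite{Mi}, we have $\ind_W-\Psi=\ind_U-(-1)^{n-1}\mu\ind_{\{0\}}$, and the proposition follows. We prove the claim in two steps.

\smallskip
\emph{Step 1: $\delta_0(v)$ does not depend on $v$.}
At a smooth point $x$ of $D$ we have $\delta_x(v)=0$, because both terms equal $\Ind_{\PH}(v|_D,x)$ by Lemma~\ref{lemm; dual}(2) and \eqref{eq; Koszul}.

Let $v_0,v_1$ be two fields for which $\delta_0$ is defined, and let $v_\lambda=(1-\lambda)v_0+\lambda v_1$ for $\lambda\in\CC$. By semicontinuity of fiber dimension \cite[Chapter 3]{Fi}, the $\lambda$ for which the zero set of $v_\lambda|_D$ has positive dimension at $0$ form a proper analytic subset of $\CC$. Its complement $T$ is connected and contains $0$ and $1$. Fix $\lambda_0\in T$ and take $B$ small for $v_{\lambda_0}$. Apply conservation of number to the sections $\sigma_{v_\lambda}$, using Corollary~\ref{coro; isolated}. Apply Lemma~\ref{lemm; cons} to the pullback of $\bOm^\bullet$ to $W\times\CC$, with differential $i_{v_\lambda}$ and with $g=\lambda-\lambda_0$. For $\lambda$ near $\lambda_0$ we obtain
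\[
\delta_0(v_{\lambda_0})=\sum_{x\in D\cap B}\delta_x(v_\lambda)=\delta_0(v_\lambda).
\]
So $\delta_0(v_\lambda)$ is constant on $T$.

\smallskip
\emph{Step 2: a Hamiltonian field.}
Write $f_i=\partial f/\partial z_i$. We choose linear coordinates in which $f_1,\dots,f_{n-1}$ have no common zero on $D\setminus\{0\}$ near $0$. For $n=1$ this is no condition. For $n>1$ the fiber of $T^*_DW$ over $0$ has dimension less than $n$, and it suffices to take $dz_n$ outside it. The field
\[
u=\sum_{1\leq j\leq n/2}\left(f_{2j}\,\partial_{z_{2j-1}}-f_{2j-1}\,\partial_{z_{2j}}\right)
\]
then satisfies $u(f)=0$ and has no zero on $D\setminus\{0\}$.

Consider the torsion free coherent sheaves and the maps
\[
K_q=\{\eta\in\Omega^{q+1}\mid\eta\wedge df=0\},\qquad
\phi\colon\Omega^q\to K_q,\quad\alpha\mapsto\alpha\wedge df .
\]
Since $u(f)=0$, contraction with $u$ makes $K_\bullet$ a complex and $\phi$ a morphism of complexes. Wherever $df\neq0$, the map $\phi$ identifies $K^t=K_\bullet/(f-t)K_\bullet$ with the Koszul complex $(\Omega^\bullet_{D_t},i_u)$. Hence Lemma~\ref{lemm; cons} with $g=f$, together with \eqref{eq; Koszul} and \eqref{eq; GSV}, gives
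\[
\chi(K^0_0)=\Ind_{\PH}(u,F_t)=I_0(u,\Psi).
\]

On the other hand $K_q\cap f\Omega^{q+1}=fK_q$, so $\phi^{-1}(fK_q)=f\Omega^q(\log D)$ by the definition of logarithmic forms. Thus $\phi$ induces an injection of complexes $\bOm^\bullet\hookrightarrow K^0$. Since $df$ has at most an isolated zero, the Koszul complex $(\Omega^\bullet,\wedge df)$ is exact in degrees less than $n$. So the injection is onto in every degree except $q=n-1$, where its cokernel at $0$ is
\[
\Omega^n_0/(f\Omega^n_0+\Omega^{n-1}_0\wedge df)\cong\sO_{W,0}/(f,f_1,\dots,f_n),
\]
of dimension $\tau$. Therefore $\delta_0(u)=\chi(K^0_0)-\chi(\bOm^\bullet_0,i_u)=(-1)^{n-1}\tau$.
\end{proof}

\begin{prop}\label{prop; free}
If $D$ is a strongly Euler homogeneous free divisor, then
\[
\Ind_{\log}(\nu,D,0)=I_0(\nu,\ind_U).
\]
\end{prop}

\begin{proof}
Regard $\nu$ as a section of $E=TW(-\log D)$ over $B$. It has no zero outside $0$, so $\Ind_{\log}(\nu,D,0)=e(\nu)$ by \eqref{eq; Koszul}. For small $t\neq0$ consider the continuous section
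\[
\omega=\sigma_\nu-t\,\frac{df}{f}
\]
of $E^\vee$. On $\partial B$ the function $\omega(\nu)=\|\nu\|^2-t\,\nu(f)/f$ has positive real part, so $e(\nu)=(-1)^ne(\omega)$ by Lemma~\ref{lemm; dual}(1).

At a point $x\in D$, the field $\zeta$ of \eqref{eq; SEH} gives $\omega(\zeta)(x)=-t\neq0$. So all zeros of $\omega$ lie in $U$. There $E^\vee=T^*W$, and counting these zeros is the same as intersecting $\sigma_\nu$ with the graph $G_t$. By conservation of number, Corollary~\ref{coro; isolated} and Proposition~\ref{prop; limits},
\[
e(\nu)=(-1)^n\sharp_B(G_t\cdot\sigma_\nu)=(-1)^n\sharp_B(G_0\cdot\sigma_\nu)=I_0(\nu,\ind_U).\qedhere
\]
\end{proof}

Propositions \ref{prop; Sch}, \ref{prop; GSV}, \ref{prop; iso} and \ref{prop; free} together prove Theorem~\ref{t1}.

\begin{rema}
Here, as in the corresponding proposition of \cite[\S 4.3]{LZ}, strong Euler homogeneity is required at all points of $D$ near $0$. It is not enough to have it at the single point $0$. Let $g(z_1,z_2)$ define a reduced plane curve with $\mu>\tau$, let $u$ be its Hamiltonian field, and take $f=z_3g$ and $\nu=u+z_3^2\partial_{z_3}$. Then $D$ is free and holonomic, and $z_3\partial_{z_3}$ satisfies \eqref{eq; SEH} at $0$. For the standard metric, $(\sigma_\nu-t\,df/f)(u)=\|u\|^2\neq0$ on $U$, so $I_0(\nu,\ind_U)=0$. The same argument in the plane, combined with Proposition~\ref{prop; iso}, gives $\Ind_{\log}(u,V(g),0)=\mu-\tau$. By \eqref{eq; Koszul} this positive number is also $\Ind_{\log}(\nu,D,0)$.
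\end{rema}

\end{document}
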